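# Smaller exponents for $k$-right corners in $\mathbb F_q^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $q=p^r$. Naslund proved that for $p>k$, a subset of $\mathbb F_q^n$ with no $k$-right corner has size $O(n^{(k-1)(q-1)})$. We lower the exponent to at most $\frac{3k-1}{4}\,r(p-1)$, in every characteristic. For $p>k$ we also obtain the exponent $\frac{k(k-1)}{k+1}\,r(p-1)$, which is better for $k\le5$. For right angles this replaces the best known exponent $q-2$ by $\lfloor 2r(p-1)/3\rfloor$, which is sharp for $q=5$ and $q=9$. Constructions for odd $q$ show that $r(p-1)$ is the correct order of the exponent for each fixed $k$, and that for fixed $p$ our exponent is optimal up to a factor $O_p(\log k)$. The main tool is a polynomial improvement of the Ramsey bound for graphs of low rank.

## 1. Introduction

Throughout, $q=p^r$ with $p$ prime, $k\ge2$, and $\langle\cdot,\cdot\rangle$ is the standard dot product. Distinct points $x_0,x_1,\dots,x_k\in\mathbb F_q^n$ form a *$k$-right corner* with apex $x_0$ if
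$$\langle x_i-x_0,\;x_j-x_0\rangle=0\qquad(1\le i<j\le k).$$
A $2$-right corner is a *right angle*. Let $f_k(n,q)$ be the largest size of a subset of $\mathbb F_q^n$ with no $k$-right corner. In asymptotic statements about $f_k$, the parameters $k,q$ are fixed and $n\to\infty$. We write $[\mathcal E]$ for the indicator of a statement $\mathcal E$.

### Previous results

Naslund [13] introduced the partition rank and proved, for $p>k$,
$$f_k(n,q)\le\binom{n+(k-1)q}{(k-1)(q-1)}=O\big(n^{(k-1)(q-1)}\big).$$
To my knowledge this is still the best upper bound for every $k\ge3$.

For $k=2$ and odd $q$, Ge and Shangguan [11] had proved $f_2(n,q)=O(n^{q-1})$. Bursics, Matolcsi, Pach and Schrettner [7] improved this to
$$f_2(n,q)=O(n^{q-2}).$$
They also proved, for odd primes $p$,
$$f_k(n,p)=\Omega\big(n^{\lceil (k-1)(p-1)/(2k-1)\rceil}\big).\tag{1}$$

### New results

Put
$$D=r(p-1),\qquad \gamma_k=\begin{cases}(3k-2)/4,&k\text{ even},\\ (3k-1)/4,&k\text{ odd}.\end{cases}$$
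Thus $D=q-1$ when $q$ is prime, and $D<q-1$ otherwise.

**Theorem 1.** For every $k\ge2$, every prime power $q=p^r$ and every $n$,
$$f_k(n,q)\le 1+2kq\binom{n+p-1}{p-1}^{r\gamma_k}=O\big(n^{\gamma_kD}\big).$$

**Theorem 2.** Let $p>k\ge2$ and $E=\big\lfloor\frac{k(k-1)}{k+1}D\big\rfloor$. Then $f_k(n,q)=O(n^E)$. Explicitly,
$$f_2(n,q)\le1+3q\binom{rn+E}{E},\qquad f_k(n,q)\le 2^{k+1}\binom{rn+E}{E}\quad(k\ge3).$$

For $p>k$ the exponents compare as follows.

| $k$ | 2 | 3 | 4 | 5 | 6 | 7 | large |
|---|---|---|---|---|---|---|---|
| previous | $q-2$ | $2(q-1)$ | $3(q-1)$ | $4(q-1)$ | $5(q-1)$ | $6(q-1)$ | $\sim k(q-1)$ |
| new | $\lfloor 2D/3\rfloor$ | $3D/2$ | $\lfloor 12D/5\rfloor$ | $\lfloor 10D/3\rfloor$ | $4D$ | $5D$ | $\sim\frac34kD$ |

The new exponent is strictly smaller for every pair $(k,q)$ with $p>k$, except $(2,3)$, where the exponent $1$ was already optimal. Over prime fields it is at most $5/6$ of Naslund's exponent for every $k$, and the ratio tends to $3/4$ as $k$ grows. In fixed characteristic it is logarithmic in $q$ rather than linear. Theorem 1 also removes the hypothesis $p>k$.

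Theorem 1 rests on a result about graphs. For a graph $G$, let $B_G$ be its adjacency matrix plus the identity.

**Theorem 3.** Let $k\ge 2$, and let $G$ be a $K_k$-free graph such that $B_G$ has rank at most $R$ over some field, where $R$ is a positive integer. Then $G$ has at most $2kR^{\gamma_k}$ vertices.

The best previous bound that I know is the Ramsey bound $O_k(R^{k-1}/\log^{k-2}R)$, which follows from [1]; see [2, 4, 12]. Theorem 3 improves its exponent for every $k\ge4$. For example, suppose that a set of non-self-orthogonal vectors in $\mathbb F_2^d$ has an orthogonal pair among any $m+1$ of its members. Applying Theorem 3 to its Gram matrix bounds its size by $2(m+1)d^{(3m+2)/4}$. The Ramsey bound for these *nearly orthogonal sets* has exponent $m$.

The next theorem limits how much further the upper bounds can be improved.

**Theorem 4.** Let $q$ be odd and $k\ge2$.

**(a)** $f_k(n,q)=\Omega\big(n^{\lceil (k-1)D/(2k)\rceil}\big)$.

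**(b)** $f_k(n,q)=\Omega(n^\eta)$, where
$$\eta=\frac{kD\log p}{16\log\binom{2k+p-2}{p-1}}\ \ge\ \frac{k\log q}{16\log 2k}.$$

**(c)** $f_2(n,5)=\Theta(n^2)$ and $f_2(n,9)=n^{2-o(1)}$.

By (a) and Theorem 1, the exponent lies between $D/4$ and $3kD/4$. For fixed $k$ it therefore has order exactly $r(p-1)$. By (b), for fixed odd $p$ the exponent in Theorem 1 is optimal up to a factor $O_p(\log k)$, uniformly in $r$. In contrast, the exponent in (1) is bounded as $k$ grows. In (c), the previous upper bounds were $O(n^3)$ and $O(n^7)$. The exact exponent for general $k$ and $q$ remains open.

## 2. Cliques in graphs of low rank

Let $G$ have $N$ vertices, and suppose that $B=B_G$ has rank at most $R$. Let $c_s$ be the number of cliques with $s$ vertices, so $c_0=1$ and $c_1=N$.

The Ramsey argument builds a clique one vertex at a time and loses a factor $R$ at each step. We run it only halfway, to find many cliques of size $k/2$. A rank argument then joins two of them.

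The first lemma is the joining step. It was suggested by the rank bound of Bruen and Ott [6] for incidence matrices; a related matrix indexed by flags appears in [8]. The inclusion–exclusion plays the role of the distinctness indicator in [13], but works in every characteristic.

**Lemma 5.** If $j\ge1$ and $G$ is $K_{2j}$-free, then
$$c_j\le\sum_{s=0}^{j-1}c_s\,R^{(j-s)^2}.$$

*Proof.* We use matrices whose rows and columns are indexed by the $j$-cliques of $G$. Put
$$T(X,Y)=\prod_{x\in X}\prod_{y\in Y}B(x,y)=[X\cup Y\text{ is a clique}].$$
Since $G$ is $K_{2j}$-free, $T(X,Y)=0$ whenever $X\cap Y=\emptyset$. For each clique $S$ with $0\le|S|\le j$, put
$$T_S(X,Y)=[S\subseteq X]\,[S\subseteq Y]\,T(X,Y).$$
Every subset of $X\cap Y$ is a clique, so
$$\sum_S(-1)^{|S|}T_S(X,Y)=T(X,Y)\sum_{S\subseteq X\cap Y}(-1)^{|S|}=T(X,Y)\,[X\cap Y=\emptyset]=0.$$
The matrices $T_S$ with $|S|=j$ add up to the identity matrix of order $c_j$. Hence
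$$c_j\le\sum_{|S|<j}\operatorname{rank}T_S.\tag{2}$$

Fix $S$ with $|S|=s<j$, and put $t=j-s$. The matrix $T_S$ vanishes outside the block of rows and columns that contain $S$. In this block, write $X\setminus S=\{x_1,\dots,x_t\}$ and $Y\setminus S=\{y_1,\dots,y_t\}$, using a fixed ordering of the vertices.

Since $X$ and $Y$ are cliques containing $S$, every factor $B(x,y)$ of $T(X,Y)$ with $x\in S$ or $y\in S$ equals $1$. On the block we therefore have
$$T_S(X,Y)=\prod_{a=1}^t\prod_{b=1}^tB(x_a,y_b).$$
For fixed $a,b$, the matrix $(X,Y)\mapsto B(x_a,y_b)$ arises from $B$ by selecting and repeating rows and columns, so it has rank at most $R$. Rank is submultiplicative under entrywise products. Thus $\operatorname{rank}T_S\le R^{t^2}$, and (2) gives the lemma. ∎

The second lemma is a standard count of Moon–Moser type. When $c_{s-1}>0$, put $\mu_s=sc_s/c_{s-1}$.

**Lemma 6.** If $s\ge1$ and $c_s>0$, then $\mu_{s+1}\ge\mu_s/R-1$.

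*Proof.* An independent set indexes an identity submatrix of $B$, so it has at most $R$ vertices. By Turán's theorem, an induced subgraph with $m$ vertices and $e$ edges satisfies $2e\ge m^2/R-m$.

For an $(s-1)$-clique $S$, consider the subgraph induced on the vertices outside $S$ that are adjacent to all of $S$. Let it have $m_S$ vertices and $e_S$ edges. Double counting gives
$$\sum_S m_S=sc_s,\qquad \sum_S2e_S=s(s+1)c_{s+1}.$$
By Cauchy–Schwarz,
$$s(s+1)c_{s+1}\ge\frac1R\sum_Sm_S^2-\sum_Sm_S\ge\frac{(sc_s)^2}{Rc_{s-1}}-sc_s.$$
Divide by $sc_s$. ∎

*Proof of Theorem 3.* If $R=1$, then $G$ is complete and $N<k$. Assume $R\ge2$.

First let $k=2j$, so that $\gamma_k=(3j-1)/2$. Suppose for a contradiction that $N\ge4jR^{(3j-1)/2}$. We have $\mu_1=N$ and $2/R+1\le2$, so induction with Lemma 6 gives
$$\mu_s\ge\frac N{R^{s-1}}-2\ge\frac N{2R^{s-1}}>0\qquad(1\le s\le j).$$
In particular $c_j>0$, and $c_s/c_{s-1}\ge N/(2jR^{s-1})$ for $1\le s\le j$.

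Let $0\le s<j$ and $t=j-s$. Multiplying these inequalities gives
$$\frac{c_j}{c_s}\ge\prod_{i=s}^{j-1}\frac N{2jR^{i}}=\left(\frac N{2jR^{(s+j-1)/2}}\right)^t.$$
Therefore
$$\frac{c_sR^{t^2}}{c_j}\le\left(\frac{2jR^{(3j-1-s)/2}}N\right)^t\le2^{-t}.$$
Summing over $s$ gives $\sum_{s<j}c_sR^{(j-s)^2}<c_j$, contrary to Lemma 5. Hence $N<4jR^{(3j-1)/2}=2kR^{\gamma_k}$.

Now let $k=2j+1$. A maximal independent set has at most $R$ vertices, and every other vertex is adjacent to one of them. Each neighbourhood induces a $K_{2j}$-free graph whose matrix is a submatrix of $B$. By the even case,
$$N\le R\big(1+4jR^{(3j-1)/2}\big)\le2kR^{(3j+1)/2}=2kR^{\gamma_k}.\qquad∎$$

## 3. Proof of Theorem 1

Let $A\subseteq\mathbb F_q^n$ be nonempty and have no $k$-right corner. After a translation we may assume that $0\in A$. For $c\in\mathbb F_q$, put
$$A_c=\{x\in A\setminus\{0\}:\langle x,x\rangle=c\}.$$
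Let $G_c$ be the graph on $A_c$ in which distinct $x,y$ are adjacent when $\langle x,y\rangle=c$. The following observation extends one used for $k=2$ in [7].

**Lemma 7.** The graph $G_c$ is $K_k$-free.

*Proof.* Suppose that $x_0,\dots,x_{k-1}$ form a clique. For $1\le i,j\le k-1$ we have
$$\langle x_i-x_0,x_j-x_0\rangle=c-c-c+c=0,\qquad\langle x_i-x_0,0-x_0\rangle=-c+c=0.$$
So the distinct points $x_0,x_1,\dots,x_{k-1},0$ form a $k$-right corner with apex $x_0$, a contradiction. ∎

We bound the rank by the Frobenius factorization familiar from $p$-rank computations in finite geometry (see [5]). Over $\mathbb F_q$,
$$B_{G_c}(x,y)=1-(c-\langle x,y\rangle)^{q-1}=1-\prod_{i=0}^{r-1}\Big((c-\langle x,y\rangle)^{p-1}\Big)^{p^i}.$$
For fixed $y$, the polynomial $(c-\langle x,y\rangle)^{p-1}$ is a linear combination of the $\binom{n+p-1}{p-1}$ monomials in $x$ of degree at most $p-1$. Its $p^i$-th power is a linear combination of the $p^i$-th powers of those monomials.

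Every column of $B_{G_c}$ therefore lies in the span of the functions $\prod_{i=0}^{r-1}m_i(x)^{p^i}$, where each $m_i$ is such a monomial. The constant function $1$ is one of these products. Thus
$$\operatorname{rank}B_{G_c}\le\binom{n+p-1}{p-1}^r.$$
Theorem 3 and Lemma 7 give $|A_c|\le2k\binom{n+p-1}{p-1}^{r\gamma_k}$. Since $|A|=1+\sum_c|A_c|$, Theorem 1 follows. ∎

## 4. Proof of Theorem 2

We use Naslund's lemma on the partition rank of a diagonal tensor.

**Lemma 8** ([13, Lemma 11]). Let $X$ be a finite set, and consider the function
$$\Delta(x_0,\dots,x_k)=[x_0=\dots=x_k]$$
on $X^{k+1}$, with values in a field. Suppose that $\Delta$ is a sum of $t$ functions of the form
$$g\big((x_i)_{i\in S}\big)\,g'\big((x_i)_{i\notin S}\big),$$
where $S$ is a nonempty proper subset of $\{0,\dots,k\}$ that may depend on the summand. Then $t\ge|X|$.

The decomposition in [13] bounds the degree of each non-apex variable separately. We instead average the total degree over all the variables, including the apex, as in the cap set argument [9, 10, 14].

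Fix a basis of $\mathbb F_q$ over $\mathbb F_p$, and regard points of $\mathbb F_q^n$ as points of $\mathbb F_p^{rn}$. If $a\in\mathbb F_q$ has coordinates $a_1,\dots,a_r$, put
$$Z(a)=\prod_{i=1}^r(1-a_i^{p-1})=[a=0].$$
The coordinates of $\langle x,y\rangle$ are $\mathbb F_p$-bilinear in $x,y$. Hence $Z(\langle x-z,y-z\rangle)$ is a polynomial over $\mathbb F_p$ of total degree at most $2D$ in the coordinates of $x,y,z$. Define
$$F(x_0,\dots,x_k)=\prod_{1\le i<j\le k}Z(\langle x_i-x_0,x_j-x_0\rangle).$$
Let $A$ have no $k$-right corner, so that $F$ vanishes on tuples of distinct points of $A$. There are $\binom{rn+E}E$ monomials of degree at most $E$ in $rn$ variables.

### The case $k=2$

Assume $0\in A$ and define $A_c$ as in Section 3. By Lemma 7, and because $p$ is odd, distinct $x,z\in A_c$ satisfy
$$\langle x-z,x-z\rangle=2(c-\langle x,z\rangle)\ne0.$$
So on $A_c^3$, the function $F$ also vanishes when $x_1=x_2\ne x_0$. It equals $1$ when $x_0\in\{x_1,x_2\}$. Hence on $A_c^3$,
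$$\Delta=[x_0=x_1]+[x_0=x_2]-F.$$

Each monomial of $F$ has degree at most $\lfloor2D/3\rfloor=E$ in at least one of $x_0,x_1,x_2$. Each of the other two terms has degree $0$ in one variable. Thus every term is a monomial of degree at most $E$ in one variable, multiplied by a function of the other two.

Group the terms by that variable and that monomial. Lemma 8 gives $|A_c|\le3\binom{rn+E}E$, and summing over $c$ proves the claim.

### The case $k\ge3$

For a nonempty $S\subseteq\{0,\dots,k\}$, let $\delta_S$ be the indicator that the $x_i$ with $i\in S$ are all equal. For a partition $P$ of $\{0,\dots,k\}$, put $\delta_P=\prod_{S\in P}\delta_S$. Let $P(\sigma)$ be the partition into cycles of a permutation $\sigma$ of $\{0,\dots,k\}$. As in [13, Lemma 14],
$$\sum_\sigma\operatorname{sgn}(\sigma)\,\delta_{P(\sigma)}=[x_0,\dots,x_k\text{ are distinct}].$$
Indeed, the left side sums the sign over the stabilizer of the tuple, and this stabilizer either is trivial or contains a transposition.

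Multiply this identity by $F$ and restrict to $A^{k+1}$. The right side becomes $0$. The $(k+1)$-cycles contribute $(-1)^kk!\,\Delta$, and $k!\ne0$ in $\mathbb F_p$. So on $A^{k+1}$, the function $\Delta$ is a linear combination of the functions $\delta_PF$ in which $P$ has at least two blocks.

Fix such a partition $P=\{P_0,\dots,P_b\}$ with $0\in P_0$, and put $y_i=x_{\min P_i}$. Let $s$ be the number of indices $i\ge1$ with $|P_i|\ge2$. Then $s\le b$ and $b+s\le k$. Since $Z(0)=1$ and $Z$ takes only the values $0$ and $1$,
$$\delta_PF=\delta_P\prod_{1\le i<j\le b}Z(\langle y_i-y_0,y_j-y_0\rangle)\prod_{\substack{1\le i\le b\\|P_i|\ge2}}Z(\langle y_i-y_0,y_i-y_0\rangle).$$
The polynomial multiplying $\delta_P$ has total degree at most $(b(b-1)+2s)D$ in the $b+1$ vector variables $y_0,\dots,y_b$. We claim that
$$\frac{b(b-1)+2s}{b+1}\le\frac{k(k-1)}{k+1}=k-2+\frac2{k+1}.$$

- If $b=k$, then $s=0$ and equality holds.
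- If $b=k-1$, then $s\le1$ and the left side is at most $k-3+4/k$. This equals $4/3<3/2$ for $k=3$, and is at most $k-2$ for $k\ge4$.
- If $b\le k-2$, then $s\le b$ shows that the left side is at most $b\le k-2$.

Hence each monomial of this polynomial has degree at most $E$ in some $y_i$. It follows that $\delta_PF$ is a sum of terms
$$\big(\delta_S\cdot m(x_{\min S})\big)\cdot g'\big((x_i)_{i\notin S}\big),$$
where $S$ is a block of $P$ and $m$ is a monomial of degree at most $E$.

Group the terms from all partitions by the pair $(S,m)$. There are at most $2^{k+1}\binom{rn+E}E$ such pairs, so Lemma 8 completes the proof. ∎

## 5. Proof of Theorem 4

In this section $q$ is odd. All three constructions use the following lemma.

**Lemma 9.** Let $C_1,\dots,C_L$ be symmetric $0/1$ matrices indexed by a finite set $V$, each with zero diagonal and rank at most $\rho$ over $\mathbb F_p$. Let $w_1,\dots,w_L\in\mathbb F_q$. Define the integers
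$$v_i(x,y;z)=C_i(x,z)+C_i(y,z)-C_i(x,y)\in\{-1,0,1,2\}.$$
Then there is a map $\phi:V\to\mathbb F_q^{2L\rho}$ such that for all $x,y,z\in V$,
$$\langle\phi(x)-\phi(z),\phi(y)-\phi(z)\rangle=\sum_iw_i\,v_i(x,y;z).$$

*Proof.* The symmetric matrix $\Gamma=-\sum_iw_iC_i$ has rank at most $L\rho$. In odd characteristic it can be diagonalized by congruence, so
$$\Gamma(x,y)=\sum_{l=1}^{L\rho}\lambda_l\,g_l(x)g_l(y)$$
for some scalars $\lambda_l$ and functions $g_l$. Every element of $\mathbb F_q$ is a sum of two squares, say $\lambda_l=a_l^2+b_l^2$. Put $\phi(x)=(a_lg_l(x),\,b_lg_l(x))_{l\le L\rho}$. Then $\langle\phi(x),\phi(y)\rangle=\Gamma(x,y)$. Expanding and using $\Gamma(z,z)=0$ gives the formula. ∎

For parts (a) and (b), take $L=D/2$. Let $w_1,\dots,w_L$ list a basis of $\mathbb F_q$ over $\mathbb F_p$, with each basis element repeated $(p-1)/2$ times. Put
$$h(x,y)=\sum_iC_i(x,y)\in\{0,\dots,L\}.$$
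In $\sum_iw_iv_i$, the coefficient of each basis element is an integer of absolute value at most $p-1$. If the sum vanishes in $\mathbb F_q$, all these integers are zero. Thus
$$\langle\phi(x)-\phi(z),\phi(y)-\phi(z)\rangle=0\ \Longrightarrow\ h(x,y)=h(x,z)+h(y,z)\text{ in }\mathbb Z.\tag{3}$$
Taking $y=x$ gives
$$\phi(x)=\phi(z)\ \Longrightarrow\ h(x,z)=0.\tag{4}$$
In both parts, let $Q=p^e\ge L$ and fix distinct $\alpha_1,\dots,\alpha_L\in\mathbb F_Q$.

### Part (a)

This adapts the construction of [7] to extension fields. Put $t=\lceil(k-1)L/k\rceil$. Let $V$ be the set of polynomials over $\mathbb F_Q$ of degree less than $t$, and let
$$C_i(x,y)=[x(\alpha_i)\ne y(\alpha_i)].$$
This matrix has at most $Q$ distinct rows, so we may take $\rho=Q$.

Distinct members of $V$ differ at $L-t+1>L/k$ or more of the points $\alpha_i$. In particular, $\phi$ is injective by (4).

Let $z,x_1,\dots,x_k\in V$ be distinct. By pigeonhole, two of the $x_j$, say $x$ and $y$, both differ from $z$ at the same $\alpha_i$. Then $v_i(x,y;z)\ge1$. All the other $v_l(x,y;z)$ are nonnegative by the triangle inequality. So $h(x,z)+h(y,z)>h(x,y)$, and (3) shows that the images do not form a corner with apex $\phi(z)$.

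Hence $f_k(2LQ,q)\ge Q^t$. Choosing $e$ maximal with $2Lp^e\le n$ proves (a).

### Part (b)

We start from a random subset of a symplectic space, as in [2]. Low-rank graphs with exponent of order $k/\log k$ were constructed by a different method in [12]. Here we evaluate polynomials to obtain the dependence on $q$ and to exclude corners.

For vectors of length $2k$ over a commutative ring, put
$$\omega(x,y)=\sum_{l=1}^k(x_ly_{k+l}-x_{k+l}y_l).$$

**Claim.** If $K$ is a field of order $M$, there is a set $V\subseteq K^{2k}$ with $|V|\ge M^{k/2}/16$ that has no $k$ distinct pairwise $\omega$-orthogonal vectors.

*Proof.* We count the ordered pairwise orthogonal $k$-tuples in $K^{2k}$. Classify them by the set of positions at which the vector is not in the span of its predecessors. The form is nondegenerate, so a vector orthogonal to a given $a$-dimensional subspace can be chosen in $M^{2k-a}$ ways. A given set of $s$ positions therefore accounts for at most
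$$M^{s(k-s)}\prod_{a=0}^{s-1}M^{2k-a}\le\prod_{a=0}^{k-1}M^{2k-a}=M^{2k^2-\binom k2}$$
tuples. The total is at most $2^kM^{2k^2-\binom k2}$.

Keep each vector independently with probability $\frac18M^{k/2-2k}$. The expected number kept is $M^{k/2}/8$. The expected number of surviving pairwise orthogonal $k$-tuples of distinct vectors is at most $4^{-k}M^{k/2}\le M^{k/2}/16$. Deleting one vector from each such tuple proves the claim. ∎

Put $u=\lceil L/4\rceil$. Apply the claim to $K=\mathbb F_Q[\tau]/(g)$, where $g$ is irreducible of degree $u$. Represent each element of $V$ by a vector of polynomials of degree less than $u$. Then $\omega(x,y)\in\mathbb F_Q[\tau]$ has degree at most $2u-2<L/2$. Define
$$C_i(x,y)=[\omega(x,y)(\alpha_i)\ne0]=\omega\big(x(\alpha_i),y(\alpha_i)\big)^{Q-1}.$$
This matrix is symmetric and has zero diagonal.

Let $\beta=\binom{2k+p-2}{p-1}$, the number of monomials of degree exactly $p-1$ in $2k$ variables. The Frobenius factorization of Section 3 shows that $C_i$ has rank at most $\beta^e$ over $\mathbb F_Q$, and hence over $\mathbb F_p$. Apply Lemma 9 with $\rho=\beta^e$.

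Call $x$ and $y$ *close* if $\omega(x,y)$ is the zero polynomial. Close pairs have $h=0$, and all other pairs have $L/2<h\le L$. Close vectors are orthogonal over $K$, so no $k$ distinct elements of $V$ are pairwise close. By (4), every fibre of $\phi$ has fewer than $k$ elements.

Suppose that $\phi(z),\phi(x_1),\dots,\phi(x_k)$ form a corner with apex $\phi(z)$. By (3),
$$h(x_i,z)+h(x_j,z)=h(x_i,x_j)\le L\qquad(i\ne j).$$
So at most one $x_i$ is not close to $z$. By the same equation, the $x_i$ that are close to $z$ are close to each other. Together with $z$ they give at least $k$ distinct pairwise close elements, a contradiction.

Therefore
$$f_k(2L\beta^e,q)\ge|\phi(V)|\ge\frac{p^{euk/2}}{16k}.$$
Choosing $e$ maximal with $2L\beta^e\le n$ gives the exponent $uk\log p/(2\log\beta)$. This is at least $\eta$, because $u\ge D/8$. Finally, $\beta\le(2k)^{p-1}$ gives $\eta\ge k\log q/(16\log2k)$.

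### Part (c)

For both $q=5$ and $q=9$ we have $D=4$, so Theorem 2 gives $f_2(n,q)=O(n^2)$. For $q=5$, the matching lower bound is (1).

Let $q=9$. We use Behrend's construction [3], in the manner of Ruzsa and Szemerédi. It gives a set $S\subseteq\{1,\dots,M\}$ of size $M^{1-o(1)}$ in which each equation
$$as+bs'=(a+b)s''\qquad(a,b\text{ positive integers},\ a+b\le3)$$
has only the solutions $s=s'=s''$. (Take the integers whose digits in a suitable base are less than a third of the base and have a fixed sum of squares.) Let
$$V=\{(m,\;m+s,\;m+2s,\;m+3s):1\le m\le M,\ s\in S\},$$
with coordinates indexed by $0,1,2,3$. Distinct words of $V$ agree in at most one coordinate.

Moreover, no three distinct words have their three pairs agreeing in three different coordinates. To see this, let the words have common differences $s_1,s_2,s_3$. Suppose that the pairs $12$, $23$, $31$ agree in distinct coordinates $i,j,l$ respectively. Adding the three equations gives
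$$(l-i)s_1+(i-j)s_2+(j-l)s_3=0.$$
The choice of $S$ forces $s_1=s_2=s_3$, and then the words coincide.

Apply Lemma 9 to the four matrices $C_i(x,y)=[x_i\ne y_i]$, with $\rho=4M$ and weights $1,1,\theta,\theta$, where $\theta\in\mathbb F_9\setminus\mathbb F_3$. Let $x,y,z\in V$ be distinct, and write $v_i=v_i(x,y;z)\in\{0,1,2\}$.

We have $v_i=0$ exactly when $z_i\in\{x_i,y_i\}$, and $v_i=2$ exactly when $x_i=y_i\ne z_i$. So at most two of the $v_i$ equal $0$, and at most one equals $2$.

Suppose that $(v_0+v_1)+\theta(v_2+v_3)=0$ in $\mathbb F_9$. Then each of $(v_0,v_1)$ and $(v_2,v_3)$ is $(0,0)$, $(1,2)$ or $(2,1)$. By the previous paragraph, exactly one of them is $(0,0)$. Hence the pairs $xz$, $yz$, $xy$ agree in three different coordinates, which is impossible.

Thus $\langle\phi(x)-\phi(z),\phi(y)-\phi(z)\rangle\ne0$ for all distinct $x,y,z\in V$. For large $M$ this shows both that $\phi$ is injective and that $\phi(V)$ has no right angle. Therefore $f_2(32M,9)\ge M^{2-o(1)}$. ∎

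## References

1. M. Ajtai, J. Komlós, E. Szemerédi, *A note on Ramsey numbers*, J. Combin. Theory Ser. A 29 (1980), 354–360.
2. J. Bamberg, A. Bishnoi, F. Ihringer, A. Ravi, *New bounds and constructions for large partial $m$-ovoids and related structures*, arXiv:2406.03043.
3. F. A. Behrend, *On sets of integers which contain no three terms in arithmetical progression*, Proc. Natl. Acad. Sci. USA 32 (1946), 331–332.
4. G. Beniamini, N. Linial, A. Shraibman, *The Rank-Ramsey problem and the log-rank conjecture*, arXiv:2405.07337.
5. A. Blokhuis, G. E. Moorhouse, *Some $p$-ranks related to orthogonal spaces*, J. Algebraic Combin. 4 (1995), 295–316.
6. A. A. Bruen, U. Ott, *On the $p$-rank of incidence matrices and a question of E. S. Lander*, Contemp. Math. 111 (1990), 39–45.
7. B. Bursics, D. Matolcsi, P. P. Pach, J. Schrettner, *Avoiding right angles and certain Hamming distances*, arXiv:2012.08232.
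8. B. Codenotti, P. Pudlák, G. Resta, *Some structural properties of low-rank matrices related to computational complexity*, Theoret. Comput. Sci. 235 (2000), 89–107.
9. E. Croot, V. F. Lev, P. P. Pach, *Progression-free sets in $\mathbb Z_4^n$ are exponentially small*, Ann. of Math. 185 (2017), 331–337.
10. J. S. Ellenberg, D. Gijswijt, *On large subsets of $\mathbb F_q^n$ with no three-term arithmetic progression*, Ann. of Math. 185 (2017), 339–343.
11. G. Ge, C. Shangguan, *Maximum subsets of $\mathbb F_q^n$ containing no right angles*, J. Algebraic Combin. 52 (2020), 455–460.
12. I. Haviv, S. Mattheus, A. Milojević, Y. Wigderson, *Larger nearly orthogonal sets over finite fields*, arXiv:2404.01057.
13. E. Naslund, *The partition rank of a tensor and $k$-right corners in $\mathbb F_q^n$*, J. Combin. Theory Ser. A 174 (2020); arXiv:1701.04475.
14. T. Tao, *A symmetric formulation of the Croot–Lev–Pach–Ellenberg–Gijswijt capset bound*, blog post, 18 May 2016.
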